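\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\bL}{\overline{L}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Equivariant algebraic $K$-theory of $G$-fields\\ has no Beilinson--Soul\'e vanishing}
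\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-theory of a field is filtered by motivic cohomology, which with finite coefficients vanishes in negative degrees. The equivariant $K$-theory of a field with an action of a finite group $G$ has an analogous filtration. We show that no such vanishing holds for it, in any range independent of $G$. For every $n\geq 2$ we construct $G$-fields whose $K_n^G$ has a weight one quotient of arbitrarily large exponent. Hence equivariant motivic cohomology of weight one, and motivic cohomology twisted by a division algebra of prime period, can be nonzero in arbitrarily negative degrees. In positive characteristic the obstruction is an eigenvalue of Frobenius on $K_n^G$, so it persists for every filtration of bounded length with the expected weights. The classes come from crystallographic groups and are detected on homotopy fixed points.
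\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A ring $R$ with an action of a finite group $G$ has a genuine algebraic $K$-theory $G$-spectrum $\KK_G(R)$, constructed by Merling in \cite{Me}. One motivation for that construction is Galois descent: for a Galois extension of fields, the map from the fixed points of $\KK_G$ to its homotopy fixed points is the map of the Quillen--Lichtenbaum conjecture. It is natural to ask how much of the structure behind that conjecture survives for general actions. We study this question for the simplest $G$-rings, namely fields on which $G$ need not act faithfully.

Nonequivariantly, the conjecture follows from two theorems. The first gives a filtration of $K_n(F)$ whose piece of weight $q$ is a subquotient of the motivic cohomology group $H^{2q-n}(F;\Z(q))$ \cite{FS}. The second is the Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky \cite{V11}, which identifies $H^i(F;\Z/\ell(q))$ with Galois cohomology for $i\leq q$. In particular, these groups vanish for $i<0$. This is the Beilinson--Soul\'e conjecture with finite coefficients. In weight one the vanishing is elementary and holds integrally: $H^i(F;\Z(1))=0$ for $i\neq 1$ \cite{Bl}, so $K_n(F)$ has no part of weight one when $n\geq 2$.

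The first theorem has an equivariant version, due to Levine and Serp\'e \cite{LS}. Kahn and Levine \cite{KL} treat central simple algebras, and Elmanto, Nardin and Yakerson \cite{ENY} treat Azumaya algebras. For algebras of squarefree index, Kahn and Levine compare their groups with ordinary motivic cohomology, and the expected vanishing follows. We show that in general the second theorem has no equivariant version, already in weight one.

\begin{definition}
A \emph{$G$-field} is a field $E$ with an action of a finite group $G$ whose order is invertible in $E$. We write $K_n^G(E)=\pi_n^G\KK_G(E)$. We write $\gr^qK_n^G(E)$ for the graded pieces of the Levine--Serp\'e filtration, and $H^i_G(E;\Z(q))$ for their equivariant higher Chow group $CH^q(G,\Spec E,2q-i)$.
\end{definition}

\begin{theorem}\label{main}
Let $\ell$ be a prime, let $k$ be a field containing a primitive $\ell$th root of unity, and let $n\geq 2$. There is a constant $c\geq 1$, depending only on $\ell$, $n$ and the characteristic of $k$, such that for every $r>c$ the Heisenberg group $G$ of order $\ell^{2r+1}$ acts on a rational function field $E$ over $k$ with the following properties.
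\begin{enumerate}
\item The group $\gr^1K_n^G(E)$ is killed by $\ell^r$ and contains an element of order $\ell^{r-c}$.
\item The same is true of $H^{2-n}_G(E;\Z(1))$, and $H^{1-n}_G(E;\Z/\ell(1))\neq 0$.
\item These classes lie in the summand belonging to a division algebra $D$ of period $\ell$ and index $\ell^r$. The quotient of $K_n(D)$ by the transfers from all finite splitting fields of $D$ contains an element of order $\ell^{r-c}$.
\item If $k$ has characteristic zero, then for every $q\geq 1$ the group
\[H^{q+1-n}_G(E(t_1,\dots,t_{q-1});\Z(q))\]
contains an element of order $\ell^{r-c}$. Here $G$ fixes the variables $t_i$.
\end{enumerate}
\end{theorem}

The groups $H^i_G(E;\Z(q))$ vanish for $i>q$ for dimension reasons. By Theorem \ref{main}, this is the only vanishing in positive weight that holds for all $G$-fields.

One might hope to repair the situation by changing the filtration. In characteristic $p$, however, the weights are visible without any filtration. The Frobenius $\varphi$ is a map of $G$-rings, so it acts on $\KK_G(E)$, and it should act by $p^q$ in weight $q$.

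\begin{theorem}\label{frobmain}
Let $p$ be an odd prime and let $n\geq 2$. Consider all $G$-fields $E$ of characteristic $p$, for all $G$, such that the kernel of the action has exponent dividing $p-1$.
\begin{enumerate}
\item The operator $(\varphi-p)(\varphi-p^2)\cdots(\varphi-p^n)$ kills every $K_n^G(E)$.
\item If $P\in\Z[T]$ and $P(\varphi)$ kills every $K_n^G(E)$, then $P(p)=0$.
\end{enumerate}
\end{theorem}

Thus, if the groups $K_n^G(E)$ are filtered so that $\varphi$ acts by $p^q$ on the $q$th piece, with $q$ in a finite range independent of $G$ and $E$, then $q=1$ must occur.

We outline the proof. The twisted group ring of $E$ contains a crystallographic group $\Pi=M\rtimes\Z^r$, in which $\Z^r$ acts on a lattice $M$ through $Q=(\Z/\ell)^r$. The assembly map sends the stable homotopy of $B\Pi$ to $K_*^G(E)$. Using homotopy fixed points for $\Z^r$, we show that it retains almost all of $H_{n-1}(Q;M)$. Frobenius multiplies both $M$ and $\Z^r$ by $p$, but it is the identity on $Q$, so it acts on this group with weight one. Weights can only be told apart on classes of large order. We therefore choose $M$ so that $H_{n-1}(Q;M)=\Z/\ell^r$, and we check that each step loses a factor independent of $r$.

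Several of these ideas have earlier sources. The closest is the description of $SK_1$ of a semiramified division algebra by the Tate group $\widehat H^{-1}$, due to Platonov \cite{Pl} and Ershov \cite{Er}; see also \cite{HW}. Our invariant plays the same role for $K_n$, with $\widehat H^{-n}$. Division algebras built from crystallographic groups go back to Rosset \cite{Ro}, and the assembly map to Loday \cite{Lo}. The action of Frobenius on cycles is used in \cite{GL}, and weights are separated up to bounded torsion in \cite{So}. The contrast between $\widehat H^0(Q;\Z)$ and the other Tate groups of $Q$ was exploited by Browder \cite{Br}. Transfers from splitting fields have recently been studied over global fields in \cite{Ma}.

In \S\ref{filtration} we recall the filtration and compute the action of Frobenius. In \S\ref{example} we construct $E$, in \S\ref{invariant} the invariant, and in \S\ref{large} the classes. We prove both theorems in \S\ref{proofs}.

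We close with two remarks on what is not proved. The transcendence degree of $E$ is much larger than $n$, so we do not decide whether the Quillen--Lichtenbaum conjecture holds for all $G$-fields in a range independent of $G$. We show only that the vanishing which underlies its nonequivariant proof is false. Also, our classes in motivic cohomology are torsion, so they have no bearing on the rational Beilinson--Soul\'e conjecture.

\section{The motivic filtration of a $G$-field}\label{filtration}

\subsection{$G$-fields and twisted group rings}
Let $E$ be a $G$-field and let $F=E^G$. The twisted group ring $A=E_G[G]$ has multiplication $(ag)(bh)=a\,g(b)\,gh$. It is a semisimple $F$-algebra, and its modules are the $E$-vector spaces with a semilinear $G$-action. By \cite{Me} we have $\KK_G(E)^G\simeq\KK(A)$, so $K_n^G(E)=K_n(A)$.

\subsection{The homotopy coniveau tower}
Let $\Delta^j_E=\Spec E[t_0,\dots,t_j]/(\sum t_i-1)$, with $G$ acting on $E$. For a closed $G$-stable subset $W$, let $\KK^W(G,\Delta^j_E)$ be the fiber of the restriction map from the $K$-theory of equivariant vector bundles on $\Delta^j_E$ to that on $\Delta^j_E\setminus W$. By resolution and localization \cite{Qu}, this is the connective $K$-theory spectrum of coherent $G$-sheaves supported on $W$.

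\begin{definition}[\cite{LS}]
Call $W$ \emph{$q$-admissible} if it meets every face of $\Delta^j_E$, including $\Delta_E^j$ itself, in codimension at least $q$. Let $\KK^{(q)}$ be the realization of the simplicial spectrum
\[j\longmapsto\hocolim_{W\ q\text{-admissible}}\KK^W(G,\Delta^j_E).\]
By homotopy invariance, $\KK^{(0)}\simeq\KK(A)$. We let $\Fil^qK_n^G(E)$ be the image of $\pi_n\KK^{(q)}$, and $\gr^q=\Fil^q/\Fil^{q+1}$.
\end{definition}

The corresponding cycle groups are
\[z^q(j)=\bigoplus_{w}K_0\big(\kappa(w)_{G_w}[G_w]\big).\]
Here $w$ runs over representatives of the orbits of codimension $q$ points of $\Delta^j_E$ whose closure is $q$-admissible, $\kappa(w)$ is the residue field, and $G_w$ is the stabilizer. These form a simplicial abelian group $z^q$, and $H^i_G(E;\Z(q))=\pi_{2q-i}z^q$. Taking the composition factors of a sheaf at the points $w$ defines a cycle class map $\cl\colon\KK^{(q)}\to z^q$.

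\begin{theorem}[{\cite[\S\S3--6]{LS}}]\label{ls}
The sequence $\KK^{(q+1)}\to\KK^{(q)}\xrightarrow{\cl}z^q$ is a fiber sequence.
\end{theorem}

\begin{cor}\label{ends}
For $n\geq 1$ we have $\Fil^1K_n^G(E)=K_n^G(E)$ and $\Fil^{n+1}K_n^G(E)=0$, and $\gr^1K_n^G(E)$ is a subgroup of $H^{2-n}_G(E;\Z(1))$.
\end{cor}

\begin{proof}
A division algebra remains one over a purely transcendental extension, so $z^0$ is constant. Hence $\pi_n\KK^{(1)}=K_n^G(E)$ for $n\geq1$. This gives the first claim and, by Theorem \ref{ls} with $q=1$, the third. The simplicial spectrum defining $\KK^{(n+1)}$ is levelwise connective and vanishes in degrees $j\leq n$, which gives the second.
\end{proof}

\begin{observation}\label{morita}
A coherent $G$-sheaf on $\Delta^j_E$ is a finitely generated module over $A\otimes_F\mathscr O(\Delta^j_F)$, and admissibility can be tested on its support in $\Delta_F^j$. So the tower and the cycle groups depend only on the $F$-algebra $A$. They are Morita invariant and split over the simple factors of $A$. For a field they are the usual tower and Bloch's complex. A finite extension $F'/F$ induces base change and transfer maps, and base change followed by transfer is multiplication by $[F':F]$.
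\end{observation}

\subsection{The action of Frobenius}
Suppose that $E$ has positive characteristic. Let $p$ be a power of the characteristic, let $\varphi(a)=a^p$, and let $E^\varphi$ be the finite field fixed by $\varphi$. Let $I\subseteq G$ be the kernel of the action.

\begin{proposition}\label{frob}
If $E^\varphi$ is a splitting field for $I$, then $\varphi$ preserves the filtration and
\[(\varphi-p^q)\Fil^qK_n^G(E)\subseteq\Fil^{q+1}K_n^G(E).\]
\end{proposition}

\begin{proof}
Let $\Phi$ be the endomorphism of $\Delta^j_E$ which raises every function to the $p$th power. It is flat, it is the identity on points, and it commutes with $G$ and with the cosimplicial operators. So $\Phi^*$ acts on the tower. Looking at $j=0$, we see that it induces $\varphi$ on $\KK^{(0)}$. By Theorem \ref{ls}, it suffices to show that $\cl(\Phi^*\mathscr F)=p^q\cl(\mathscr F)$ for every coherent $G$-sheaf $\mathscr F$ with $q$-admissible support.

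Fix a point $w$ of codimension $q$. The kernel of the action of $G_w$ on $\kappa(w)$ is $I$. For modules $V,V'$ over $\kappa(w)_{G_w}[G_w]$, Galois descent shows that $\Hom_{\kappa(w)[I]}(V,V')$ is spanned by its $G_w$-invariants. So distinct simple modules have no common constituent on $I$, and restriction
\[K_0\big(\kappa(w)_{G_w}[G_w]\big)\longrightarrow K_0(\kappa(w)[I])\]
is injective. The class of $\mathscr F$ at $w$ is therefore determined by the lengths of the $\mathscr O_w$-modules $\Hom_{E^\varphi[I]}(U,\mathscr F_w)$, for $U$ a simple $E^\varphi[I]$-module. The functor $\Phi^*$ commutes with $\Hom_{E^\varphi[I]}(U,-)$. It multiplies lengths by $p^q$, since $\mathscr O_w$ is regular of dimension $q$.
\end{proof}

\section{Heisenberg groups and crystallographic groups}\label{example}

From now on we fix a prime $\ell$, a field $k$ with a primitive $\ell$th root of unity $\zeta$, and integers $n,r\geq 2$.

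\subsection{The $G$-field $E$}
Let $\Lambda=\Z^r$ and $Q=\Lambda/\ell\Lambda$. We write $\sigma^\lambda$ for the image of $\lambda$ in $Q$, and $\sigma_1,\dots,\sigma_r$ for the standard generators. Let $J$ be the quotient of $\Z[Q]$ by the norm element, and put
\[M=J^{\otimes n}.\]
This lattice is faithful. Indeed, $M\otimes\mathbb C$ contains $\chi\psi^{n-1}$ for all nontrivial characters $\chi,\psi$. If $g$ acts trivially, all nontrivial characters therefore agree on $g$. One of them is trivial on $g$ because $r\geq 2$, so $g=1$.

Let $L$ be the fraction field of the group ring $k[M]$, with its action of $Q$. Put
\[E=L(y_1,\dots,y_r),\qquad x_i=y_i^\ell,\qquad E_0=L(x_1,\dots,x_r).\]

\begin{definition}
Let $H$ be the elementary abelian $\ell$-group with basis $\tau_1,\dots,\tau_r,z$. The \emph{Heisenberg group} is $G=H\rtimes Q$, where $z$ is central and $\sigma_j\tau_i\sigma_j^{-1}=z^{\delta_{ij}}\tau_i$. It acts on $E$ as follows. The subgroup $Q$ acts on $L$ and fixes the $y_j$. The element $\tau_i$ fixes $L$ and sends $y_j$ to $\zeta^{\delta_{ij}}y_j$. The element $z$ acts trivially.
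\end{definition}

The kernel of the action is $\langle z\rangle$. We have $E^H=E_0$, and $E_0$ is Galois over $F=E^G$ with group $Q$.

\subsection{The division algebra $D$}
Let $e\in k[H]\subset A$ be the idempotent of the character $\tau_i\mapsto 1$, $z\mapsto\zeta$. Put $X_i=y_i\sigma_i\in A$. The $X_i$ commute with each other, and
\[X_i^\ell=x_i,\qquad X^\lambda a=\sigma^\lambda(a)X^\lambda\quad(a\in E_0,\ \lambda\in\Lambda).\]
Since $\tau_iX_j\tau_i^{-1}=(\zeta z^{-1})^{\delta_{ij}}X_j$, the $X_j$ commute with $e$. So does $E_0$. The same computation shows that $e\,y^\mu\sigma^\lambda e=0$ unless $\mu\equiv\lambda\pmod\ell$. Hence
\begin{equation}\label{corner}
D:=eAe=\bigoplus_{\lambda\in\Lambda/\ell\Lambda}E_0X^\lambda e.
\end{equation}
This is a tensor product of $r$ cyclic $F$-algebras of degree $\ell$. It is also a central localization of a skew Laurent polynomial ring over the field $L$, so it has no zero divisors. Thus $D$ is a division algebra of period $\ell$ and index $\ell^r$. It is Morita equivalent to a simple factor of $A$.

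\subsection{The assembly map}
The units $mX^\mu$, for $m\in M$ and $\mu\in\Lambda$, form a subgroup $\Pi=M\rtimes\Lambda$ of $A^\times$ which commutes with $e$. So $\Pi$ acts on the projective module $Ae$ by $\pi\cdot v=v\pi^{-1}$. This gives a map $\Sigma^\infty B\Pi_+\to\KK(A)$, which factors through $\KK(D)$. We write
\[\alpha\colon\pi_n^s(B\Pi_+)\longrightarrow K_n^G(E)\]
for the induced map. For an integer $p\equiv1\pmod\ell$, the formula $mX^\mu\mapsto m^pX^{p\mu}$ defines an endomorphism $[p]$ of $\Pi$ which commutes with the projection to $Q$.

\begin{lemma}\label{assembly}
If $p\equiv 1\pmod\ell$ is a power of the characteristic of $k$, then $\varphi\circ\alpha=\alpha\circ[p]_*$.
\end{lemma}

\begin{proof}
The endomorphism $ag\mapsto a^pg$ of $A$ fixes $e$, since $\zeta^p=\zeta$. It sends $m$ to $m^p$ and $X_i$ to $y_i^p\sigma_i=X_i^p$. So extension of scalars along it carries $Ae$ to $Ae$, with $\Pi$ now acting through $[p]$.
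\end{proof}

\section{An invariant from homotopy fixed points}\label{invariant}

Let $\bL$ be the $Q$-module $L^\times/k^\times$. In this section we construct a homomorphism $K_n^G(E)\to H_{n-1}(Q;\bL)$ and compute it on the image of $\alpha$.

\subsection{A characteristic class of semilinear representations}
The $x_i$-adic valuation of $L(x_1,\dots,x_i)$ is invariant under $Q$. The localization sequence \cite{Qu} is natural, so its boundary map
\[\KK(L(x_1,\dots,x_i))\longrightarrow\Sigma\KK(L(x_1,\dots,x_{i-1}))\]
is a map of spectra with $Q$-action. Let $\partial\colon\KK(E_0)\to\Sigma^r\KK(L)$ be the composite of these maps.

Next, send an $L$-vector space $V$ to the $\bL$-torsor $(\det V\setminus 0)/k^\times$. This is a $Q$-equivariant monoidal functor, and it is symmetric because $-1\in k^\times$. It defines a map $\det\colon\KK(L)\to\Sigma H\bL$ to an Eilenberg--Mac Lane spectrum. Put
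\[\theta=\Sigma^r\det\circ\,\partial\colon\KK(E_0)\longrightarrow\Sigma^{r+1}H\bL.\]

Let $\Gamma$ be a discrete group with a homomorphism to $Q$. A finite dimensional $E_0$-vector space $V$ with a semilinear $\Gamma$-action is a homotopy fixed point for $\Gamma$ in the groupoid of $E_0$-vector spaces \cite[\S4]{Me}. So it has a class $[V]\in\pi_0\KK(E_0)^{h\Gamma}$.

\begin{definition}
The \emph{residue class} of $V$ is $\rho(V)=\theta[V]\in H^{r+1}(\Gamma;\bL)$.
\end{definition}

\begin{lemma}\label{induction}
If $\Gamma'\subseteq\Gamma$ has finite index, then $\rho(\Ind_{\Gamma'}^\Gamma V)=\cores\rho(V)$.
\end{lemma}

\begin{proof}
The map from the groupoid of vector spaces to $\Omega^\infty\Sigma^{r+1}H\bL$ is an equivariant map of $E_\infty$-monoids. So it commutes with the transfers along the finite covering $B\Gamma'\to B\Gamma$. In the source, the transfer is direct sum over the fibers, which is induction. In the target, it is corestriction.
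\end{proof}

Let $u\in H^1(\Pi;M)$ be the class of the crossed homomorphism $mX^\mu\mapsto m$. Let $\iota\colon M\to\bL$ be the inclusion, and let $\omega$ generate $H^r(\Z^r;\Z)$. We write $T^r$ for the torus $B\Z^r$.

\begin{lemma}\label{line}
Let $\Pi\times\Z^r$ map to $Q$ through $\Pi$, and act on $V=E_0$ by
\[(mX^\mu,\nu)\cdot a=\sigma^\mu(a)\,x^\nu m^{-1}.\]
Then $\rho(V)=\pm\,\iota u\times\omega$.
\end{lemma}

\begin{proof}
Let $U$ be the line $k(x_1,\dots,x_r)$, on which $\nu\in\Z^r$ acts by $x^\nu$. Let $U'$ be the line $L$, on which $mX^\mu$ acts by $a\mapsto\sigma^\mu(a)m^{-1}$. Then $[V]$ is the product of $[U]$ and $[U']$ under the $Q$-equivariant pairing
\[\KK(k(x_1,\dots,x_r))\wedge\KK(L)\longrightarrow\KK(E_0).\]
This pairing is compatible with each localization sequence, because $x_i$ is a uniformizer both over $k$ and over $L$. So $\partial[V]=\partial[U]\cdot[U']$, where $\partial[U]$ lies in the cohomology group $\KK(k)^r(T^r)$.

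Since $T^r$ has dimension $r$ and $\KK(k)$ is connective, this group and the stable cohomotopy group $\pi^r_s(T^r)$ are both equal to $H^r(T^r;\Z)$. We have $[U]=\prod_i(1+\{x_i\}\varepsilon_i)$, where $\varepsilon_i\in\pi^1_s(T^r)$ is the $i$th projection. The iterated boundary of $\{x_1,\dots,x_r\}$ is $\pm1$. Hence $\partial[U]$ is the stable cohomotopy class corresponding to $\pm\omega$. Multiplication by it commutes with any map of spectra, in particular with $\det$. Finally, $\det[U']=-\iota u$.
\end{proof}

\subsection{The invariant and its value on the assembly map}
If $V$ is a finitely generated $A$-module, then $eV$ is an $E_0$-vector space on which $\Lambda$ acts semilinearly through the $X^\lambda$. This additive functor induces a map $\KK(A)\to\KK(E_0)^{h\Lambda}$.

\begin{definition}
Let $\delta\colon K_n^G(E)\to H_{n-1}(Q;\bL)$ be the composite
\[K_n^G(E)\to\pi_n\KK(E_0)^{h\Lambda}\xrightarrow{\theta}H^{r+1-n}(\Lambda;\bL)\cong H_{n-1}(\Lambda;\bL)\to H_{n-1}(Q;\bL),\]
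where the isomorphism is Poincar\'e duality. Let $\beta$ be the composite
\[H_n(\Pi;\Z)\xrightarrow{u\cap-}H_{n-1}(\Pi;M)\to H_{n-1}(Q;M).\]
We also write $\beta$ for its composite with the Hurewicz map on $\pi_n^s(B\Pi_+)$.
\end{definition}

\begin{observation}\label{weightone}
We have $[p]^*u=pu$, and $[p]$ commutes with the projection to $Q$. Therefore $\beta\circ[p]_*=p\,\beta$.
\end{observation}

\begin{proposition}\label{detect}
For every $\xi\in\pi_n^s(B\Pi_+)$ we have $\delta\alpha(\xi)=\pm\iota_*\beta(\xi)$.
\end{proposition}

\begin{proof}
Represent $\xi$ by a closed stably framed $n$-manifold $N\to B\Pi$. Let $\Gamma=\Pi\times\Lambda$, mapping to $Q$ through $\Lambda$. The functor $V\mapsto eV$ carries $Ae$ to $D$, with the semilinear $\Gamma$-action
\[(\pi,\lambda)\cdot v=X^\lambda v\pi^{-1}.\]
So the image of $\alpha(\xi)$ in $H^{r+1-n}(\Lambda;\bL)$ is the slant product $\rho(D)/[N]$. Up to sign, $\delta\alpha(\xi)$ is therefore the image in $H_{n-1}(Q;\bL)$ of
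\[\rho(D)\cap[N\times T^r]\in H_{n-1}(\Gamma;\bL).\]

The group $\Gamma$ permutes the lines in \eqref{corner} transitively. The stabilizer $\Gamma'$ of $E_0e$ consists of the pairs $(mX^\mu,\mu+\ell\nu)$ with $\nu\in\Z^r$, so $\Gamma'\cong\Pi\times\Z^r$. Such a pair sends $ae$ to
\[X^{\mu+\ell\nu}aX^{-\mu}m^{-1}e=\sigma^\mu(a)\,x^\nu m^{-1}e.\]
Thus $D$ is induced from the line of Lemma \ref{line}, and Lemma \ref{induction} gives
\[\rho(D)=\pm\cores(\iota u\times\omega).\]

Choose a map $f\colon B\Pi\to T^r$ inducing the projection $\Pi\to\Lambda$. The covering $B\Gamma'\to B\Gamma$ is the self-map
\[(b,t)\longmapsto(b,f(b)+\ell t)\]
of $B\Pi\times T^r$. Its pullback to $N\times T^r$ is again $N\times T^r$, with the same orientation. So the homology transfer of $[N\times T^r]$ is $[N\times T^r]$. By the projection formula, $\pm\delta\alpha(\xi)$ is the image of
\[(\iota u\times\omega)\cap[N\times T^r]=\pm(\iota u\cap[N])\times[\mathrm{pt}]\]
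under $\Gamma'\to Q$. This image is $\pm\iota_*\beta(\xi)$.
\end{proof}

\section{Stable homotopy classes of large order}\label{large}

We will use the following consequence of the K\"unneth formula. The integral homology and cohomology of an elementary abelian $\ell$-group are killed by $\ell$ in positive degrees.

\subsection{The homology of the lattice $M$}

\begin{lemma}\label{tate}
The group $H_{n-1}(Q;M)$ is cyclic of order $\ell^r$. For $0\leq a<n-1$, the torsion subgroup of $H_a(Q;M)$ is killed by $\ell$.
\end{lemma}

\begin{proof}
Tensoring $0\to\Z\to\Z[Q]\to J\to0$ with powers of $J$ shows that $\widehat H^j(Q;M)\cong\widehat H^{j+n}(Q;\Z)$. For $a\geq1$ we have $H_a(Q;M)=\widehat H^{-a-1}(Q;M)$. Since $M$ is a lattice, the torsion subgroup of $H_0(Q;M)$ is $\widehat H^{-1}(Q;M)$. So the groups in question are $\widehat H^{n-1-a}(Q;\Z)$, and $\widehat H^0(Q;\Z)=\Z/\ell^r$.
\end{proof}

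\begin{lemma}\label{units}
The kernel of $\iota_*\colon H_{n-1}(Q;M)\to H_{n-1}(Q;\bL)$ is killed by $\ell$.
\end{lemma}

\begin{proof}
The ring $k[M]$ is factorial, with unit group $k^\times\times M$. So $\bL/M$ is the permutation module on its prime divisors. The kernel is a quotient of $H_n(Q;\bL/M)$. By Shapiro's lemma this is a sum of groups $H_n(Q';\Z)$ with $Q'\subseteq Q$.
\end{proof}

\subsection{Lifting to stable homotopy}
Put
\[b=\ell^{\,n-2}\prod_{j=2}^{n-1}(2^j-2)\prod_{j=1}^{n-1}|\pi_j^s|,\]
where $\pi_j^s$ is the $j$th stable stem. This number does not depend on $r$.

\begin{proposition}\label{lift}
There is a class $\xi\in\pi_n^s(B\Pi_+)$ such that $\beta(\xi)=b\gamma$ for a generator $\gamma$ of $H_{n-1}(Q;M)$.
\end{proposition}

\begin{proof}
The map $\beta$ is the composite
\[\pi_n^s(B\Pi_+)\longrightarrow H_n(\Pi;\Z)\longrightarrow H_{n-1}(\Lambda;M)\longrightarrow H_{n-1}(Q;M).\]
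We show that each of the three cokernels is killed by the corresponding factor of $b$.

The first map is an edge map of the Atiyah--Hirzebruch spectral sequence. The differentials leaving $H_n(\Pi;\Z)$ land in subquotients of $H_{n-1-j}(\Pi;\pi_j^s)$, for $1\leq j\leq n-1$. So the cokernel is killed by $\prod|\pi_j^s|$.

For the second map we use Lieberman's trick (see \cite{Sa}). The extension $M\to\Pi\to\Lambda$ has a spectral sequence
\[E^2_{a,t}=H_a\big(\Lambda;\textstyle\bigwedge^tM\big)\Longrightarrow H_{a+t}(\Pi;\Z).\]
The endomorphism $mX^\mu\mapsto m^2X^\mu$ of $\Pi$ acts on row $t$ by $2^t$. So the differential $E^j_{n-1,1}\to E^j_{n-1-j,j}$ is killed by $2^j-2$. Hence, for $h\in H_{n-1}(\Lambda;M)$, the class $h'=\prod_{j=2}^{n-1}(2^j-2)\,h$ is a permanent cycle. Let $v\in H_n(\Pi;\Z)$ represent it. The class $u$ restricts to the identity in $H^1(M;M)=\Hom(M,M)$. Since the spectral sequence is compatible with cap products, the image of $u\cap v$ in $H_{n-1}(\Lambda;M)$ is $\pm h'$.

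The third map is an edge map for the extension $\ell\Lambda\to\Lambda\to Q$, whose spectral sequence is
\[E^2_{a,t}=H_a(Q;M)\otimes\textstyle\bigwedge^t(\ell\Lambda)\Longrightarrow H_{a+t}(\Lambda;M).\]
The differentials leaving $E_{n-1,0}$ land in the torsion subgroups of $E^j_{n-1-j,j-1}$, for $2\leq j\leq n-1$. These are killed by $\ell$, by Lemma \ref{tate}. For $j=n-1$ we use here that the target is a quotient of $E^2_{0,n-2}$ by a torsion subgroup. So the cokernel is killed by $\ell^{n-2}$.
\end{proof}

\section{The weight one part of equivariant $K$-theory}\label{proofs}

Fix $\xi$ as in Proposition \ref{lift}; it does not depend on $k$. Put $\eta=\alpha(\xi)\in K_n^G(E)$. Let $v_\ell$ be the $\ell$-adic valuation. For an integer $p>1$ with $p\equiv1\pmod\ell$, put
\[c(p)=1+v_\ell(b)+\sum_{j=1}^{n-1}v_\ell(p^j-1).\]

\subsection{Positive characteristic}
Suppose that $k$ has positive characteristic. Let $p>1$ be the least power of the characteristic with $p\equiv1\pmod\ell$.

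\begin{proposition}\label{key}
If $P\in\Z[T]$ and $P(\varphi)\eta=0$, then $\ell^{r-1}$ divides $bP(p)$.
\end{proposition}

\begin{proof}
By Lemma \ref{assembly}, $P(\varphi)\eta=\alpha(P([p]_*)\xi)$. Proposition \ref{detect} and Observation \ref{weightone} give
\[0=\delta(P(\varphi)\eta)=\pm\iota_*\big(bP(p)\gamma\big).\]
By Lemma \ref{units}, $\ell\,bP(p)\gamma=0$. By Lemma \ref{tate}, $\gamma$ has order $\ell^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frobmain}]
The field $\mathbb F_p$ splits every finite group of exponent dividing $p-1$. So (1) follows from Corollary \ref{ends} and Proposition \ref{frob}. For (2), take $k=\mathbb F_p$ and a prime $\ell$ dividing $p-1$. By Proposition \ref{key}, $\ell^{r-1}$ divides $bP(p)$ for every $r\geq2$. Hence $P(p)=0$.
\end{proof}

\begin{cor}\label{orderp}
If $s$ is an integer and $s\eta\in\Fil^2K_n^G(E)$, then $v_\ell(s)\geq r-c(p)$.
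\end{cor}

\begin{proof}
Proposition \ref{frob} applies because $\zeta\in E^\varphi$. Together with Corollary \ref{ends}, it shows that $\prod_{q=2}^n(\varphi-p^q)$ kills $\Fil^2K_n^G(E)$. Now apply Proposition \ref{key} to $P=s\prod_{q=2}^n(T-p^q)$.
\end{proof}

\subsection{Characteristic zero}

\begin{proposition}\label{orderzero}
If $k$ has characteristic zero and $s\eta\in\Fil^2K_n^G(E)$, then $v_\ell(s)\geq r-c(1+\ell)$.
\end{proposition}

\begin{proof}
We reduce modulo a prime. A class in $\pi_n\KK^{(2)}$ comes from simplicial degrees $j\leq n+1$, and the colimits over supports are filtered. So there are $2$-admissible subsets $W_j\subset\Delta^j_E$, for $j\leq n+1$, with $g^{-1}W_j\subseteq W_i$ for every cosimplicial operator $g\colon\Delta^i\to\Delta^j$, such that $s\eta$ is in the image of
\begin{equation}\label{supports}
\pi_n\hocolim_{j\leq n+1}\KK^{W_j}(G,\Delta^j_E)\longrightarrow K_n^G(E).
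\end{equation}

The field $E$ is the filtered union of the regular $G$-rings
\[S=R[M][y_1^{\pm1},\dots,y_r^{\pm1}][1/f].\]
Here $R\subset k$ is a smooth $\Z$-algebra containing $\zeta$ and $1/\ell$, and $f$ is a nonzero $G$-invariant element. Both $e$ and $\Pi$ lie in $S_G[G]$, so $\eta$ is defined over every $S$. For large $S$, the $W_j$ come from closed $G$-stable subsets of $\Delta^j_S$ satisfying the same inclusions. By generic flatness we may assume that all of their fibers over $\Spec S$ meet the faces in codimension at least $2$. The map \eqref{supports} is defined over $S$ by homotopy invariance. Since $K$-theory commutes with filtered colimits, we may assume that $s\eta$ is in its image over $S$.

The ring $S/pS$ is nonzero for almost all primes $p$. By Dirichlet's theorem, we can choose such a prime congruent to $1+\ell$ modulo so high a power of $\ell$ that $c(p)=c(1+\ell)$. Choose a closed point of $\Spec S/pS$, and let $\mathfrak m\subset R$ be the maximal ideal below it. Then $S/\mathfrak mS$ is a domain. Its fraction field $E'$ is the $G$-field of \S\ref{example} for the finite field $R/\mathfrak m$.

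Base change along $S\to E'$ carries $\eta$ to the corresponding class $\eta'$, and carries the $W_j$ to $2$-admissible subsets. So $s\eta'\in\Fil^2K_n^G(E')$, and Corollary \ref{orderp} applies.
\end{proof}

\subsection{Equivariant motivic cohomology in negative degrees}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c=c(p)$ in positive characteristic and $c=c(1+\ell)$ in characteristic zero.

We first bound the exponent from above. The algebra $A\otimes_FE_0$ is Morita equivalent to $E_H[H]$, which is a product of $\ell$ matrix algebras over $E_0$. So its weight one cycle complex is a sum of copies of Bloch's complex for $E_0$, whose homotopy vanishes in degrees $n\geq2$ \cite{Bl}. Since $[E_0:F]=\ell^r$, Observation \ref{morita} shows that $\ell^r$ kills $H^{2-n}_G(E;\Z(1))$.

By Corollary \ref{ends}, this group contains $\gr^1K_n^G(E)=K_n^G(E)/\Fil^2$. By Corollary \ref{orderp} and Proposition \ref{orderzero}, the order of $\eta$ there is divisible by $\ell^{r-c}$. This proves (1) and the first half of (2). The second half follows because $H^{1-n}_G(E;\Z/\ell(1))$ surjects onto the $\ell$-torsion of $H^{2-n}_G(E;\Z(1))$.

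For (3), recall that $\eta$ lies in the summand $K_n(D)$. Let $F'$ be a finite splitting field of $D$. By \cite{Bl}, $K_n(F')=\Fil^2K_n(F')$. So, by Observation \ref{morita}, the transfer $K_n(F')\cong K_n(D\otimes_FF')\to K_n(D)$ lands in $\Fil^2$. The quotient of $K_n(D)$ by all these transfers is killed by $[E_0:F]$, and the order of $\eta$ in it is divisible by $\ell^{r-c}$.

For (4), the field $F$ is perfect. Kahn and Levine \cite{KL} identify the higher Chow groups with coefficients in $D$ of a smooth $F$-scheme with its cohomology in $\Z_D(q)=\Z_D\otimes\Z(q)$. Here $\Z_D$ is the sheaf with transfers associated to $K_0(D\otimes_F-)$. Let $\mathscr H^i(q)$ be the cohomology sheaves of $\Z_D(q)$. By the cancellation theorem \cite{V10}, $\mathscr H^i(q)$ is the contraction of $\mathscr H^{i+1}(q+1)$. So $\mathscr H^{2-n}(1)(F)$ is a summand of $\mathscr H^{q+1-n}(q)(\mathbb G_m^{q-1})$. Sections of a homotopy invariant sheaf with transfers inject into the generic stalk \cite[Lecture 11]{MVW}. Here that stalk is the summand of $H^{q+1-n}_G(E(t_1,\dots,t_{q-1});\Z(q))$ belonging to $D$.
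\end{proof}

In our examples the group grows with $n$, which leaves the following open.

\begin{question}
Is there a single $G$-field $E$ for which $H^i_G(E;\Z(1))$ is nonzero for infinitely many $i$?
\end{question}

\end{document}
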